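\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Inc}{\operatorname{Inc}(\mathbb N)}
\newcommand{\Sym}{\mathfrak S_\infty}
\newcommand{\norm}[1]{\| #1 \|_1}

\begin{document}
\title[Monomial orders and symmetric toric ideals]{Monomial orders and equivariant Gr\"obner bases of symmetric toric ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krone proved that the kernels of a large class of monomial maps equivariant under the infinite symmetric group have finite Gr\"obner bases up to symmetry for specially constructed monomial orders, and asked whether this holds for all compatible orders. We show that it fails for every map outside a narrow family, and in particular for the $2\times2$ minors of a generic matrix. On the other hand, we prove finiteness for all graded reverse lexicographic orders and for the usual lexicographic and elimination orders. One basis, of explicitly bounded degree, serves for all of them. Among weighted lexicographic and reverse lexicographic orders we determine exactly which give finite bases for all maps on any number of copies of the variables.
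\end{abstract}

\maketitle

\section{Introduction}

Many toric ideals from algebraic statistics come in families indexed by a growing set of interchangeable states. Such a family can be studied as a single ideal invariant under the infinite symmetric group $\Sym$ \cite{AH07,HS12}. Draisma, Eggermont, Krone and Leykin \cite{DEKL15} showed that the kernel of an equivariant monomial map is finitely generated up to symmetry when the target variables have one unbounded index. Krone \cite[Theorem 4.1]{Kro16} strengthened this to a finite equivariant Gr\"obner basis.

Krone's orders first compare images in an auxiliary matching monoid and then break ties reverse lexicographically. His degree bound involves a constant supplied by Noetherianity, with no estimate. Whether other orders give finite bases was left open there; see also \cite{HKL18}. More is known in special cases. If the source variables also have one index, every order works \cite{HS12}, and even the Graver basis is finite up to symmetry \cite{LR23}. Reverse lexicographic orders work for the map onto the matching monoid itself \cite[Proposition 4.5]{Kro16}. For $y_{ij}\mapsto x_i^ax_j^b$ explicit generators are given in \cite{KKL14}, and the case $(a,b)=(2,1)$ has been treated by a Gr\"obner basis computation \cite{DEKL15,HKL18}.

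We first extend Krone's theorem to all graded reverse lexicographic orders, to the usual lexicographic orders, and to weight and block orders built from them (Theorem \ref{thm:main}). His orders are included, and the degree bound is explicit and independent of the order. We then answer his question in the negative. A map has an order with no finite basis as soon as the image of one variable is not symmetric in its indices, or involves at least six indices (Theorem \ref{thm:bad}). For $y_{ij}\mapsto x_i^ax_j^b$ with $a,b\ge1$, all orders work exactly when $a=b$. Finally we show that the hypotheses on weights and on lexicographic orders in Theorem \ref{thm:main} are necessary, once four copies of the variables are allowed (Theorem \ref{thm:criterion}).

\section{Preliminaries}

Let $K$ be a field and $\N=\{1,2,\ldots\}$. Let $\Sym$ be the group of permutations of $\N$ that move finitely many points, and $\Inc$ the monoid of strictly increasing maps $\N\to\N$. We write $[n]=\{1,\ldots,n\}$, and $[Y]$ for the monoid of monomials in a variable set $Y$.

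We work in the setting of \cite{Kro16}. The group $\Sym$ acts on $Y$ with $N$ orbits, and each variable is fixed by all permutations that fix some $[n]$ pointwise. The least such $n$ is its {\em width}. Choose a representative $y_p$ of least width $k_p$ in the $p$th orbit, and let $k=\max_p k_p$. For a tuple $J=(j_1,\ldots,j_{k_p})$ of distinct positive integers put $y_{p,J}=\sigma y_p$, where $\sigma(s)=j_s$ for all $s$. We call $(p,J)$ a {\em name} of this variable. By minimality of $k_p$, all names of a variable have the same set of entries, its {\em indices}. If names are unique, $Y$ is {\em tuple-indexed}. The monoid $\Inc$ acts by $\rho y_{p,J}=y_{p,\rho(J)}$.

Let $X=\{x_{ij}\mid i\in[\ell],\ j\in\N\}$, with $\Sym$ acting on the {\em column} $j$, and let $\phi:K[Y]\to K[X]$ be a $\Sym$-equivariant monomial map. Then
\[ \phi(y_{p,J})=m_{p,1}(j_1)\cdots m_{p,k_p}(j_{k_p}), \]
where each $m_{p,s}$ is a monomial in $\ell$ letters and $m(j)$ denotes the copy of $m$ in $x_{1j},\ldots,x_{\ell j}$. Let $\Delta\ge1$ bound the exponents in the $m_{p,s}$. A variable $y$ of width $0$ contributes only $y-1$ to a reduced Gr\"obner basis, so we assume all $k_p\geq1$.

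An {\em order} on $[Y]$ is a total order preserved by multiplication, and a {\em monomial order} is one that is also a well-order. It {\em respects $\Inc$} if $u<v$ implies $\rho u<\rho v$ for all $\rho\in\Inc$. In that case the comparison of two monomials is unchanged by any order-preserving relabeling of their indices, since both pairs are $\Inc$-images of the same pair with index set $[n]$.

Fix a monomial order. A {\em fiber} is the set of all monomials with a given image under $\phi$. The least element of each fiber is {\em standard}, and the other monomials span the initial ideal of $\ker\phi$. If the order respects $\Inc$, an {\em equivariant Gr\"obner basis} is a subset of $\ker\phi$ whose $\Inc$-orbits form a Gr\"obner basis.

Let $G_D$ be the finite set of binomials $a-b\in\ker\phi$ of degree at most $D$ with indices in $[2kD]$. Its $\Inc$-orbits contain every binomial $a-b\in\ker\phi$ of degree at most $D$. So a degree bound gives a finite equivariant Gr\"obner basis. Conversely, a finite equivariant Gr\"obner basis bounds the degrees of the minimal generators of the initial ideal.

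A total order $\prec$ on $Y$ defines two orders on $[Y]$. Consider the variables whose exponents in $u$ and $v$ differ. In the {\em lexicographic} order, $u>v$ if the $\prec$-largest of them has the greater exponent in $u$. In the {\em reverse lexicographic} order, $u>v$ if the $\prec$-smallest has the smaller exponent in $u$.

\begin{definition}
A total order $\prec$ on $Y$ is {\em balanced} if for every $y^*\in Y$ the set $\{y\mid y\preceq y^*\}$ is preserved by each transposition $(i\ \,i{+}1)$ that moves no index of $y^*$.
\end{definition}

\begin{example}\label{ex:balanced}
The usual ways to order tuple-indexed variables are balanced. One may compare the names $(p,j_1,j_2,\ldots)$ lexicographically, or compare largest indices first and then the names. In both cases the comparison of $y_{p,J}$ with $y^*$ depends only on $p$ and on the position of each $j_s$ among the indices of $y^*$.

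For general $Y$, compare index sets by the largest element of their symmetric difference. Break ties by relabeling the common index set as $[n]$ and using a fixed order there. This is a balanced well-order, and its lexicographic order is a monomial order respecting $\Inc$.
\end{example}

\section{Orders with finite equivariant Gr\"obner bases}

\subsection{A uniform degree bound}
An {\em additive weight} is a homomorphism $\mu$ from $[Y]$ to a totally ordered abelian group of the form $\mu(y_{p,J})=\sum_s\mu_{p,s}(j_s)$. Total degree is an example.

\begin{definition}\label{def:classical}
The {\em classical} orders are those produced by the following rules.
\begin{enumerate}
\item Every reverse lexicographic order is classical.
\item The lexicographic order of a balanced $\prec$ is classical.
\item Comparing an additive weight, and breaking ties by a classical order, gives a classical order.
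\item Let $Y=Y_1\sqcup Y_2$ with both parts $\Sym$-stable. Comparing the $[Y_1]$-factors by a classical order, and then the $[Y_2]$-factors by a classical order, gives a classical order.
\end{enumerate}
\end{definition}

Krone reduces to tuple-indexed $Y$, where his orders come from rules (1) and (3). The weight is $y_{p,J}\mapsto\prod_s z_{p,s,j_s}$, with the chosen order on its image extended to all Laurent monomials in the $z_{p,s,j}$.

Define
\begin{gather*}
M=Nk(2k+1)^k,\qquad g=(2\ell\Delta+1)^\ell,\\
h=g\,(10M^2g+1)^{5M^2},\qquad D=(k+3)h.
\end{gather*}
For fixed $Y$ and $\ell$, the number $D$ is a polynomial in $\Delta$.

\begin{theorem}\label{thm:main}
For every classical monomial order, the $\Inc$-orbits of $G_D$ form a Gr\"obner basis of $\ker\phi$. In particular, $G_D$ is a finite equivariant Gr\"obner basis for all classical monomial orders that respect $\Inc$.
\end{theorem}

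The proof splits an arbitrary relation $u-v$ into relations of bounded degree, each of which can be applied to $u$. A coloring of the indices controls which variables these relations use, and this ensures that one of them decreases $u$.

A {\em coloring} is a map $\chi:\N\to[2k+1]$. The {\em type} of a name $(p,J)$ is $t=(p,\chi(j_1),\ldots,\chi(j_{k_p}))$, and we put $k_t=k_p$. Two variables are {\em $\chi$-equivalent} if they have names of the same type, that is, if a color-preserving element of $\Sym$ takes one to the other. A {\em $\chi$-additive weight} is a homomorphism $\lambda$ from $[Y]$ to a totally ordered abelian group such that
\[ \lambda(y_{p,J})=\sum_s\lambda_{t,s}(j_s) \]
for every name $(p,J)$, where $t$ is its type. A pair of monomials $(a,b)$ is {\em subordinate} to $(u,v)$ if $a$ divides $u$ and each variable of $b$ is $\chi$-equivalent to a variable of $uv$.

\begin{proposition}\label{prop:separate}
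Let $u>v$ be coprime monomials in a classical order. There are a coloring $\chi$ and a $\chi$-additive weight $\lambda$ such that $\lambda(u)>\lambda(v)$, and such that every subordinate pair $(a,b)$ with $\lambda(a)>\lambda(b)$ has $a>b$.
\end{proposition}

\begin{proof}
For a variable $y^*$, define a coloring $\chi^*$ by giving a separate color to each index of $y^*$ and to each maximal interval of the remaining integers. This takes at most $2k+1$ colors. A name of $y^*$ is the only name of its type, so the exponent of $y^*$ is a $\chi^*$-additive weight. We now follow the rules of Definition \ref{def:classical}.

(1) Let $y^*$ be the smallest variable of $uv$. It divides $v$, and all variables of $u$ are larger. Take $\chi=\chi^*$ and let $\lambda$ be minus the exponent of $y^*$. If $a\mid u$ and $\lambda(a)>\lambda(b)$, then $y^*\mid b$. Hence the smallest variable of $ab$ divides $b$ and not $a$, so $a>b$.

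(2) Let $y^*$ be the largest variable of $uv$. It divides $u$. Take $\chi=\chi^*$ and let $\lambda$ be the exponent of $y^*$. The color-preserving elements of $\Sym$ are generated by the transpositions $(i\ \,i{+}1)$ that move no index of $y^*$. Since $\prec$ is balanced, all variables of a subordinate pair $(a,b)$ are $\preceq y^*$. So $\lambda(a)>\lambda(b)$ implies $a>b$.

(3) The additive weight $\mu$ is $\chi$-additive for every $\chi$. If $\mu(u)>\mu(v)$, take $\lambda=\mu$. Otherwise take $\chi$ and $\lambda'$ for the tie-breaking order, and let $\lambda=(\mu,\lambda')$, with pairs compared lexicographically.

(4) If $uv$ involves $Y_1$, use the coloring and weight for the $[Y_1]$-factors of $u$ and $v$, extended by zero on $Y_2$. Otherwise no subordinate pair involves $Y_1$, and we use those for $Y_2$, extended by zero on $Y_1$.
\end{proof}

\subsection{Splitting a relation}
The next statement does not involve an order.

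\begin{proposition}\label{prop:split}
Let $\chi$ be a coloring and let $\phi(u)=\phi(v)$. There are finitely many subordinate pairs $(a_\nu,b_\nu)$, with $\phi(a_\nu)=\phi(b_\nu)$ and both degrees at most $D$, such that every $\chi$-additive weight $\lambda$ satisfies
\[ \lambda(u)-\lambda(v)=\sum_\nu\bigl(\lambda(a_\nu)-\lambda(b_\nu)\bigr). \]
\end{proposition}

Choose a name for each factor of $u$ and $v$, and regard these monomials as lists of names. Let $T$ be the set of types that occur. We use integer matrices of finite support with columns indexed by $\N$ and rows indexed by the pairs $(t,s)$, where $t\in T$ and $s\in[k_t]$. There are at most $M$ rows, and those with a given $t$ form a {\em block}.

For a list $w$ of names with types in $T$, let $A(w)$ be the matrix whose entry in row $(t,s)$ and column $j$ counts the names of type $t$ with $j_s=j$. Every $\chi$-additive weight of $w$ is a linear function of $A(w)$. The exponent matrix of $\phi(w)$ is $\Psi A(w)$, where column $(t,s)$ of $\Psi$ is the exponent vector of $m_{p,s}$ and $p$ is the orbit of the type $t$.

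Following \cite{DEKL15}, call a matrix {\em good} if it is nonnegative and, in each block $C$, all rows have the same sum $d(C)$ and all columns have sum at most $d(C)$. Every $A(w)$ is good. Conversely, by \cite[Proposition 3.1]{DEKL15}, a good block $C$ is a sum of $d(C)$ zero-one matrices, each with one $1$ in every row and at most one in every column. Hence any good matrix whose support lies in that of $A(u)+A(v)$ equals $A(w)$ for some list $w$.

We need a consequence of the Steinitz lemma, used in this way in \cite{EHK18}.

\begin{lemma}\label{lem:zero}
A finite list of vectors in $\Z^n\cap[-c,c]^n$ with sum zero can be partitioned into lists with sum zero and length at most $(2nc+1)^n$.
\end{lemma}

\begin{proof}
It suffices to bound the length of a zero-sum list with no proper nonempty zero-sum sublist. The Steinitz lemma \cite{GS80} says that the list can be reordered so that all partial sums lie in $[-nc,nc]^n$. By minimality the nonempty partial sums are distinct.
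\end{proof}

The next proof applies Lemma \ref{lem:zero} within columns and then across columns. This two-step method comes from the study of higher Lawrence liftings and $n$-fold matrices \cite{SS03,HS07,EHK18}. The additional difficulty here is that goodness compares every column sum with a row sum. We first replace these inequalities by a bounded number.

\begin{lemma}\label{lem:decompose}
Let $A,B$ be good with $\Psi A=\Psi B$. Then $B-A=\sum_\nu E_\nu$, where $\Psi E_\nu=0$, $\norm{E_\nu}\le h$, and each $A+E_\nu$ is good with entries between those of $A$ and $B$.
\end{lemma}

\begin{proof}
Let $S$ be the set of columns where $A$ or $B$ is nonzero. For a block $C$ and $Q\subseteq S$, let $C(Q)$ be the sum of the entries of $C$ in the columns $Q$. Call $Q$ {\em light} if $C(Q)\le d(C)$ for every block $C$ of $A$ and of $B$. Singletons are light. Partition $S$ into as few light sets as possible.

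At most one part has $C(Q)\le d(C)/2$ for all $C$, since two such parts could be merged. A block $C$ of type $t$ has total sum $k_td(C)$, so fewer than $2k_t$ parts have $C(Q)>d(C)/2$. The number of parts is therefore at most $1+2\sum_t(2k_t-1)\le4M$.

For a matrix $E$, write $E_t$ for its block of type $t$ and $r_{t,s}(E)$ for the sum of row $(t,s)$. Let $f=(f_1,\ldots,f_L)$ list the linear forms
\[ r_{t,s}(E)-r_{t,1}(E)\qquad\text{and}\qquad r_{t,1}(E)-E_t(Q) \]
for all rows $(t,s)$ and all parts $Q$. Then $L\le5M^2$, and all coefficients lie in $\{0,\pm1\}$. On both $A$ and $B$, the forms of the first kind vanish and those of the second kind are nonnegative.

Each column of $B-A$ describes a zero-sum list of columns of $\pm\Psi$. By Lemma \ref{lem:zero}, $B-A$ is a sum of matrices $F_\alpha$ with $\Psi F_\alpha=0$ and $\norm{F_\alpha}\le g$, whose nonzero entries have the same signs as the corresponding entries of $B-A$.

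Form the list of all vectors $f(F_\alpha)\in[-g,g]^L$. For each $i\in[L]$, append $|f_i(B-A)|$ copies of the $i$th unit vector, with sign opposite to that of $f_i(B-A)$. The list now has sum zero. Partition it by Lemma \ref{lem:zero}, and let $E_\nu$ be the sum of the $F_\alpha$ in the $\nu$th part. Then $\Psi E_\nu=0$ and $\norm{E_\nu}\le g(2Lg+1)^L\le h$.

Each entry of $A+E_\nu$, and each value $f_i(A+E_\nu)$, lies between the corresponding numbers for $A$ and $B$. So $A+E_\nu$ is nonnegative and supported on $S$, and its row sums are equal within each block. In each block the sum over any part $Q$, and hence over any one column, is at most the row sum. Thus $A+E_\nu$ is good.
\end{proof}

The last ingredient is a form of Krone's lifting lemma \cite[Lemma 4.6]{Kro16}. We include a short proof.

\begin{lemma}\label{lem:lift}
If $A(u)+E$ is good, then $u$ has a sublist $a$ of length at most $(k+2)\norm{E}$ such that $A(a)+E$ is good.
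\end{lemma}

\begin{proof}
The blocks can be treated separately, so assume there is only one, and put $\eta=\norm{E}$. The rows of $E$ have a common sum. Let $\delta_j$ be the sum of column $j$ of $E$ minus the sum of its first row, so that $\delta_j\le\eta$. For any sublist $a$, the matrix $A(a)+E$ is good exactly when it is nonnegative and, for each $j$, at least $\delta_j$ names in $a$ avoid the index $j$. By hypothesis these conditions hold for $a=u$.

Select names from $u$ in $\eta$ rounds. In each round take one unselected name, if any remains. Then, for each of its at most $k$ indices, take an unselected name avoiding that index, if there is one. For every $j$, a round selects a name avoiding $j$ unless all such names were selected before. So after $\eta$ rounds at least $\delta_j$ selected names avoid $j$.

At most $(k+1)\eta$ names have been selected. Since $A(u)+E\ge0$, at most $\eta$ further names suffice to make $A(a)+E$ nonnegative.
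\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:split}]
Apply Lemma \ref{lem:decompose} to $A(u)$ and $A(v)$, and apply Lemma \ref{lem:lift} to each $E_\nu$ to get $a_\nu$. The good matrix $A(a_\nu)+E_\nu$ has support inside that of $A(u)+A(v)$, so it equals $A(b_\nu)$ for a list $b_\nu$ with types in $T$. The pair $(a_\nu,b_\nu)$ is subordinate, and $\phi(a_\nu)=\phi(b_\nu)$ because $\Psi E_\nu=0$. Also $\deg b_\nu\le\deg a_\nu+\norm{E_\nu}\le D$. The identity for $\lambda$ follows from $\sum_\nu(A(b_\nu)-A(a_\nu))=A(v)-A(u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $w$ be a nonstandard monomial and $w'$ the standard monomial in its fiber. Dividing both by their greatest common divisor gives coprime $u>v$ with $\phi(u)=\phi(v)$. Choose $\chi$ and $\lambda$ by Proposition \ref{prop:separate}. One of the pairs in Proposition \ref{prop:split} has $\lambda(a_\nu)>\lambda(b_\nu)$, and so $a_\nu>b_\nu$. The binomial $a_\nu-b_\nu\in\ker\phi$ has degree at most $D$, and its leading term divides $w$.
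\end{proof}

\subsection{Computing by elimination}
The ideal of the graph of $\phi$, generated by all $y-\phi(y)$, is the kernel of an equivariant monomial map $K[X\sqcup Y]\to K[X]$. Take any classical monomial orders on $[X]$ and $[Y]$ that respect $\Inc$, and form the block order eliminating $X$. By Theorem \ref{thm:main} this ideal has a finite equivariant Gr\"obner basis. Algorithm 3.4 of \cite{Kro16} terminates whenever such a basis exists. It therefore computes $\ker\phi$ using ordinary lexicographic or graded reverse lexicographic blocks.

\section{Orders without finite equivariant Gr\"obner bases}

\subsection{Construction of the orders}

\begin{theorem}\label{thm:bad}
Suppose some variable has image $m_1(j_1)\cdots m_q(j_q)$, with distinct $j_s$ and all $m_s\ne1$. Suppose also that the $m_s$ are not all equal, or that $q\ge6$. Then there is a monomial order respecting $\Inc$ for which $\ker\phi$ has no finite equivariant Gr\"obner basis.
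\end{theorem}

This applies to $y_{ij}\mapsto x_i^2x_j$. It also applies to $y_{ij}\mapsto x_{1i}x_{2j}$, whose kernel is generated by the $2\times2$ minors of a generic $\N\times\N$ matrix. We find generators of large degree with the following observation.

\begin{lemma}\label{lem:two}
If the two smallest monomials $v<u$ of a fiber are coprime, then $u$ is a minimal generator of the initial ideal.
\end{lemma}

\begin{proof}
Suppose $u=ac$ with $c\ne1$ and $a$ nonstandard. Take $b<a$ in the fiber of $a$. Then $bc<u$, so $bc=v$, and $c$ divides both $u$ and $v$.
\end{proof}

A {\em graph} will mean a finite loopless multigraph on $\N$, written as a monomial in its edges $e_{ij}=e_{ji}$. Rank the edges $e_{ij}$, $i<j$, lexicographically by $(i,-j)$, and let $<_\times$ be the resulting lexicographic order on graphs. It respects $\Inc$ but is not a well-order. For $a<b<c<d$ we have
\[ e_{ac}e_{bd}\ <_\times\ e_{ad}e_{bc}\ <_\times\ e_{ab}e_{cd}. \]
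We call these three shapes {\em crossing}, {\em nested} and {\em separated}. This order and the next lemma are due to De Loera, Sturmfels and Thomas \cite{DST95}.

\begin{lemma}\label{lem:thrackle}
In the $<_\times$-least graph with given vertex degrees, any two disjoint edges cross. A graph with this property has edges $\{i_s,i_{n+s}\}$, $s\in[n]$, where $i_1\le\cdots\le i_{2n}$ lists each vertex as often as its degree.
\end{lemma}

\begin{proof}
Replacing a nested or separated pair by the crossing pair keeps the degrees and lowers the graph. If no pair is nested, the edges can be listed so that both their left ends and their right ends weakly increase. If no pair is separated, every left end is at most every right end.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bad}]
We first reduce to the case where $\phi$ is injective on $Y$ and sends no variable to $1$. Regard $\bar Y=\phi(Y)\setminus\{1\}$ as a variable set, with the natural surjection $\theta:[Y]\to[\bar Y]$. Given a monomial order on $[\bar Y]$ respecting $\Inc$, order $[Y]$ first by $\theta$ and then by the last order of Example \ref{ex:balanced}. Let $\bar u$ be a minimal generator of the initial ideal for $\bar Y$, and let $u$ be its least preimage. Then $u$ is nonstandard. A proper divisor of $u$ is the least preimage of a proper divisor of $\bar u$, so it is standard. Thus $u$ is a minimal generator of degree at least $\deg\bar u$.

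We may therefore identify each variable with its image. All fibers are then finite. Our order will first compare images under $\phi$, using a monomial order on $[X]$ that respects $\Inc$. It will then compare a sequence of {\em statistics}, and finally break ties as in Example \ref{ex:balanced}. Each statistic is an $\Inc$-equivariant homomorphism to a cancellative monoid with an order respecting $\Inc$. Any such construction respects $\Inc$, and it is a well-order because fibers are finite. By Lemma \ref{lem:two}, it suffices to find, for arbitrarily large $n$, a fiber in which successively minimizing the statistics leaves exactly two monomials, coprime and of degree $n$.

\smallskip
{\em Case 1: the $m_s$ are not all equal.} Renumber so that $m_1\nmid m_2$. Call a variable {\em admissible} if it has the form
\[ m_3(j_3)\cdots m_q(j_q)\,m_1(i)\,m_2(j),\qquad j_3<\cdots<j_q<\min(i,j),\quad i\ne j. \]
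The first statistic is the number of inadmissible factors. The second is the graph with an edge $e_{ij}$ for each admissible factor, ordered by $<_\times$.

Let $n=2d+1\ge3$, let $I$ be the set of $n$ integers following $q-2$, and consider the fiber over
\[ \prod_{s=3}^q m_s(s-2)^n\ \prod_{j\in I}m_1(j)m_2(j). \]
A product of admissible variables in this fiber has $n$ factors, by total degree. If $q\ge3$, column $1$ can occur in a factor only as $j_3$, so all factors have $j_3=1$. In the same way $j_s=s-2$ for all $s\ge3$.

The product is thus a directed graph on $I$ with $n$ arcs $i\to j$. Since $m_1^2\nmid m_1m_2$, each out-degree is at most one. So all out-degrees equal one, and then so do all in-degrees. Conversely, every loopless directed graph with these degrees lies in the fiber. The underlying graphs are exactly the graphs on $I$ with all degrees two.

Relabel $I$ as $[n]$. By Lemma \ref{lem:thrackle}, the least such graph has edges $\{i,i+d\}$ for $i\le d+1$ and $\{i,i+d+1\}$ for $i\le d$. These are the edges $\{i,i+d\}$ modulo $n$, which form a single cycle because $\gcd(d,n)=1$. The remaining monomials are the two cyclic orientations of this cycle, and they are coprime.

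\smallskip
{\em Case 2: all $m_s$ equal $m$, and $q\ge6$.} Now call a variable admissible if it is a product of copies of $m$ in $q$ distinct columns, and write $j_0<\cdots<j_5$ for its last six columns. Let $\mu_{s,s'}$ be the graph with an edge $\{j_s,j_{s'}\}$ for each admissible factor. Use the following statistics in turn:
\begin{enumerate}
\item[(i)] the number of inadmissible factors;
\item[(ii)] for $s=0,\ldots,5$, the multiset of columns $j_s$ of the admissible factors, in the lexicographic order with $1\prec2\prec\cdots$;
\item[(iii)] the six graphs $\mu_{s,s+1}$, $s\in\Z/6$, ordered by $<_\times$;
\item[(iv)] the graphs $\mu_{1,5}$ and $\mu_{2,4}$, ordered by the opposite of $<_\times$.
\end{enumerate}

Let $n\ge4$ and let $P$ be the path with vertices $0,1,\ldots,n$. After the first $q-6$ columns take six consecutive intervals $V_0,\ldots,V_5$. The columns of $V_s$ are labeled, in increasing order, by the vertices of $P$ with the parity of $s$. Consider the fiber over the monomial that has $m^n$ in each of the first $q-6$ columns and $m^{\deg_P w}$ in each column labeled $w$. The exponents of $m$ in each $V_s$ sum to $n$.

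After (i), a monomial has $n$ admissible factors, each containing the first $q-6$ columns. In (ii) the least possible multiset of the $j_0$ exhausts $V_0$, then that of the $j_1$ exhausts $V_1$, and so on. These values can be attained together. So a factor becomes a tuple of labels $(w_0,\ldots,w_5)$, with $w_s$ taken from $V_s$.

The $<_\times$-least bipartite graph between $V_s$ and $V_{s+1}$ with the prescribed degrees has no nested pair. It therefore matches the two sides in increasing order, and so is a copy of $P$. These six minima are attained together by taking a tuple $(w,w',w,w',w,w')$ for each edge $\{w,w'\}$ of $P$, with $w$ even. So after (iii), each $\mu_{s,s+1}$ is a copy of $P$.

Each even interior vertex $w$ of $P$ now occurs as $w_0$ in two factors. Their labels $w_1$ are $w-1$ and $w+1$, and so are their labels $w_5$. They contribute a nested pair to $\mu_{1,5}$ if $w_1\ne w_5$ in both, and a crossing pair otherwise. An end vertex contributes a fixed edge. The same holds for $w_3$ and $\mu_{2,4}$. Statistic (iv) therefore selects the monomials in which all these pairs are nested, provided there are any.

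To find them, write $|z|\in\{0,\ldots,n\}$ for the distance from $0$ to $z$ in the cycle $\Z/2n$. All pairs are nested exactly when the factors have the form
\begin{align*}
(w_5,w_0,w_1)&=(|z-1|,\,|z|,\,|z+1|),\\
(w_4,w_3,w_2)&=(|z'-1|,\,|z'|,\,|z'+1|),
\end{align*}
with each even $z$ and each odd $z'$ used once. A factor determines $z$ and $z'$.

Two labels $|x|$ and $|x'|$ are adjacent in $P$ exactly when $x-x'=\pm1$ or $x+x'=\pm1$. We need $w_1,w_2$ adjacent and $w_4,w_5$ adjacent. If $z'\ne z\pm1$, this forces both $z+z'+2$ and $z+z'-2$ to be $\pm1$, which is impossible as $2n\ge8$. So the pairs $\{z,z'\}$ form a perfect matching of the cycle $\Z/2n$. Either $z'=z+1$ in every factor, or $z'=z-1$ in every factor.

Both choices meet the conditions from (iii), because $z\mapsto|z|$ maps each perfect matching of the cycle bijectively onto the edges of $P$. Exactly two monomials remain, and they have no common factor.
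\end{proof}

For one orbit of variables $y_{ij}$ mapping to $x_i^ax_j^b$, the hypothesis of Theorem \ref{thm:bad} is also necessary.

\begin{proposition}
Let $a,b\ge1$. The kernel of $y_{ij}\mapsto x_i^ax_j^b$, $i\ne j$, has a finite equivariant Gr\"obner basis for every monomial order respecting $\Inc$ if and only if $a=b$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:bad} we need only treat $a=b$. Identify $e_{ij}$ with the smaller of $y_{ij}$ and $y_{ji}$. This identification commutes with $\Inc$, so the least perfect matching on four vertices always has the same shape. Call a monomial {\em reduced} if its divisors of degree at most $3$ are standard. A reduced monomial is a graph in which any two disjoint edges have that shape. We show that each fiber has only one reduced monomial, so that $G_3$ is an equivariant Gr\"obner basis.

Suppose $u\ne v$ are reduced and have the same degrees. We may assume they are coprime and have vertex set $[n]$. Lemma \ref{lem:thrackle} rules out the crossing shape. For the nested shape put $\{s,t\}=\{1,n\}$. For the separated shape, note that $e_{13}e_{23}e_{45}$ and $e_{12}e_{34}e_{35}$ lie in one fiber. Put $\{s,t\}=\{1,2\}$ if the first is nonstandard. Otherwise the second is nonstandard, and we put $\{s,t\}=\{n-1,n\}$.

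By symmetry assume $e_{st}\nmid u$. An edge of $u$ at $s$ and an edge at $t$ cannot be disjoint, since the least matching on their ends contains $e_{st}$. So all edges at $s$ or $t$ end at one vertex $c$. Some edge of $u$ avoids $c$, since otherwise the degrees determine $u$. This edge is disjoint from $e_{sc}$ and $e_{tc}$. It cannot be nested with both $e_{1c}$ and $e_{cn}$. For the separated shape, the three edges are an order-preserving relabeling of the nonstandard cubic above. Either way we have a contradiction.
\end{proof}

We do not classify the other maps outside Theorem \ref{thm:bad}. In particular, we do not know whether all orders work for $y_J\mapsto x_{j_1}\cdots x_{j_q}$ when $q=3,4,5$.

\subsection{An exact criterion for weighted orders}
Let $Y$ be tuple-indexed. Let $\prec$ be a well-order on $Y$ preserved by $\Inc$, and let $\omega:Y\to\mathbb R_{\ge0}$ be $\Inc$-invariant. The {\em weighted lexicographic} order compares total $\omega$-weight and breaks ties lexicographically. For positive $\omega$ the {\em weighted reverse lexicographic} order is defined likewise. Both respect $\Inc$. They are well-orders because $\omega$ takes finitely many values and, in the second case, the monomials of a given weight have bounded degree.

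Each of these orders extends to $c$ copies of the variables. Give $(y,i)\in Y\times[c]$ the weight $\omega(y)$, and compare variables first by $y$ and then by $i$.

\begin{theorem}\label{thm:criterion}
For a weighted lexicographic or weighted reverse lexicographic order, the following are equivalent.
\begin{enumerate}
\item[(a)] For all $c$ and $\ell$, the kernel of every equivariant monomial map $K[Y\times[c]]\to K[X]$ has a finite equivariant Gr\"obner basis.
\item[(b)] The same holds for $c=4$ and all $\ell$.
\item[(c)] The weight $\omega$ is $\Sym$-invariant and, in the lexicographic case, $\prec$ is balanced.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (c) passes to $Y\times[c]$ and makes the order classical. So (c) implies (a) by Theorem \ref{thm:main}, and (a) clearly implies (b).

Suppose (c) fails. Then there are a variable $y$ and a transposition $\tau=(i\ \,i{+}1)$ for which one of the following holds:
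\begin{itemize}
\item $\omega(y)<\omega(\tau y)$;
\item $\omega$ is $\Sym$-invariant, the order is lexicographic, and $y\preceq y^*\prec\tau y$ for some $y^*$ having neither $i$ nor $i+1$ as an index.
\end{itemize}
Both $i$ and $i+1$ are indices of $y$, since otherwise $\tau$ would preserve the order of all indices involved.

Fix $n\ge2$ and increase all indices above $i+1$ by $n-2$, in $y$ and in $y^*$. Put $I=\{i,\ldots,i+n-1\}$. For distinct $\alpha,\beta\in I$, let $y_{\alpha\beta}$ be the shifted variable with $\alpha$ in the slot of $i$ and $\beta$ in the slot of $i+1$. View its four copies as arcs from $\alpha$ to $\beta$, called {\em ascending} if $\alpha<\beta$ and {\em descending} otherwise.

In the first case, ascending arcs have weight $\omega(y)$ and descending arcs have weight $\omega(\tau y)$. In the second case all arcs have equal weight, and comparison with the shifted $y^*$ shows that every ascending arc precedes every descending arc. In both cases, a product of $n$ ascending arcs is smaller than every product of $n$ arcs that includes a descending one.

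We define $\phi$ by choosing the monomial for each slot. For the tail and head slots, use six letters as follows.
\[
\begin{array}{c|cccc}
\text{copy}&1&2&3&4\\ \hline
\text{tail}&\mathsf{ab}&\mathsf{ac}&\mathsf{ce}&\mathsf{be}\\
\text{head}&\mathsf{cd}&\mathsf{bd}&\mathsf{bf}&\mathsf{cf}
\end{array}
\]
Give every other slot $(p,s)$ of $Y$ a new letter of its own, the same in all four copies.

Consider the fiber over the following monomial. It has $\mathsf{abce}$ in the first column of $I$, $\mathsf{bcdf}$ in the last, and $\mathsf{abcd}$ in each column between them. At each remaining index of the $y_{\alpha\beta}$ it has the $n$th power of the letter of that slot. Every monomial in this fiber is a product of arcs. The only factorizations of the columns in $I$ into entries of the table are
\begin{gather*}
\mathsf{abce}=\mathsf{ab}\cdot\mathsf{ce}=\mathsf{ac}\cdot\mathsf{be},\qquad
\mathsf{abcd}=\mathsf{ab}\cdot\mathsf{cd}=\mathsf{ac}\cdot\mathsf{bd},\\
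\mathsf{bcdf}=\mathsf{cd}\cdot\mathsf{bf}=\mathsf{bd}\cdot\mathsf{cf}.
\end{gather*}
So there are $n$ arcs. One belongs to copy $3$ or $4$ and joins the first column to the last. Of the others, exactly one leaves each column but the last, and exactly one enters each column but the first.

If these other arcs all ascend, they form the path through $I$ in increasing order. The factorizations then leave two possibilities. Either the whole path is in copy $1$ and the extra arc is in copy $3$, or the path is in copy $2$ and the extra arc is in copy $4$. These two monomials are coprime and are the smallest in the fiber. By Lemma \ref{lem:two}, the initial ideal has a minimal generator of degree $n$. The map $\phi$ does not depend on $n$, so (b) fails.
\end{proof}

\end{document}
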